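\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\inn{\mathrm{in}}
\newcommand\out{\mathrm{out}}
\newcommand\Imm{\operatorname{Im}}
\numberwithin{equation}{section}

\title[Exact decay rates and loss of dispersion]{Decay estimates for higher-order difference operators with potentials: exact rates and loss of dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A decaying potential does not change the $\ell^1\to\ell^\infty$ decay rate of the discrete Laplacian or bi-Laplacian on $\Z$. We show that this fails for general lattice operators, and we determine what replaces it.

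Let $H_0$ be any self-adjoint periodic operator of finite range on $\Z$ without flat bands, and let $H=H_0+V$, where $V$ has sufficiently fast polynomial decay. With no assumption on resonances or embedded eigenvalues, we prove that
$$\|e^{-itH}P_{ac}(H)\|_{\ell^1\to\ell^\infty}\asymp|t|^{-\sigma},\qquad |t|\to\infty,$$
and give a formula for $\sigma$. The exponent can be smaller than the free one. For the bi-Laplacian with a weak drift, every single-site impurity turns $|t|^{-1/3}$ into $|t|^{-1/4}$. For other operators it turns $|t|^{-1/3}$ into an arbitrarily small power.

On $\Z^d$ we find the optimal general law for finitely supported potentials without embedded eigenvalues or resonances. If the free exponent is $\sigma$, the exponent that can be guaranteed after perturbation is $\sigma$ for $\sigma>1$, is $2\sigma-1$ (up to an arbitrarily small loss) for $1/2<\sigma\le1$, and is $0$ for $\sigma\le1/2$.
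\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Since the work of Journ\'e, Soffer and Sogge \cite{JSS}, the theory of dispersive estimates has been guided by a simple principle. If the potential is localized and creates no embedded eigenvalue or resonance, then the continuous part of the perturbed evolution decays as fast as the free evolution. On $\R^d$, $d\ge4$, rough potentials can violate this at high frequency \cite{GV}, but a lattice has no high frequencies. For a lattice operator $H$ we write
$$\cN_H(t)=\|e^{-itH}P_{ac}(H)\|_{\ell^1\to\ell^\infty}.$$

On $\Z$ the principle has been confirmed in many cases. The discrete Laplacian has the rate $|t|^{-1/3}$ \cite{SK}. This rate persists under scalar potentials \cite{PS,CT,EKT}, under matrix potentials \cite{BFGN}, and at a junction of two uniform half-lines \cite{IS}. It also holds for periodic Schr\"odinger operators \cite{DFY}, and a periodic model on the half-line is studied in \cite{KSW}. For higher-order operators, Huang and Yao \cite{HY} proved that $\Delta^2+V$ keeps the free rate $|t|^{-1/4}$ for every type of threshold resonance, provided that it has no embedded eigenvalues. They later treated the wave operators \cite{HY2}. Cheng \cite{Che} found the free rates of $\Delta^2-\gamma\Delta$ in all dimensions, and local decay for $-\Delta+V$ on $\Z^3$ is obtained in \cite{CHY}. In the continuum, an extension of the bi-Laplacian theory to general operators $P(D)+V$ was proposed in \cite{SWY}.

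These results leave open the general problem: \emph{what is the decay rate of an arbitrary difference operator with a potential, and is it the free rate?} We solve it in one dimension, and we find the optimal general relation between the two rates on $\Z^d$.

The principle turns out to be false. A potential can scatter a wave into a channel whose dispersion has the opposite sign, and the spreading accumulated before the collision is then undone after it. This mechanism is familiar in optics as pulse recompression. It needs neither a resonance nor a large potential.

\subsection{Main results}
On $\ell^2(\Z;\C^n)$ consider
$$(H_0u)(x)=\sum_{|y|\le m}A_yu(x+y),\qquad A_{-y}=A_y^*,\qquad h(\xi)=\sum_{|y|\le m}A_ye^{iy\xi}.$$
Every self-adjoint periodic operator of finite range on $\Z$, or on a strip, has this form. By Rellich's theorem \cite[Ch.~II, \S6]{Kat}, the eigenvalues $\varepsilon(\xi)$ of $h(\xi)$, called \emph{bands}, and orthonormal eigenvectors $\phi(\xi)$ can be chosen real analytic on $\R$. We assume that no band is constant.

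Let $N_0$ be the maximum, over all bands and all $\xi$, of the least order $N\ge2$ with $\varepsilon^{(N)}(\xi)\neq0$. Bounded bands have inflection points, so $3\le N_0<\infty$. The free rate is $|t|^{-1/N_0}$.

Let $H=H_0+V$, where $V$ is self-adjoint and its matrix satisfies
\begin{equation}\label{V}
|V(x,y)|\lesssim\langle x\rangle^{-\beta}\langle y\rangle^{-\beta}.
\end{equation}
This includes all potentials with $|V(x)|\lesssim\langle x\rangle^{-2\beta}$. We put $R_0(z)=(H_0-z)^{-1}$ and $R(z)=(H-z)^{-1}$.

Fix $E\in\R$. A \emph{Fermi point} $\nu$ is a band $\varepsilon_\nu$ together with a point $\xi^\nu\in(-\pi,\pi]$ such that $\varepsilon_\nu(\xi^\nu)=E$. Let $p_\nu$ be the order of the zero of $\varepsilon_\nu-E$ at $\xi^\nu$, and let $p=\max_\nu p_\nu$. We call $\nu$ \emph{fast} if $p_\nu=1$ and \emph{slow} otherwise.

For real $\lambda\ne E$ near $E$, the real roots $\xi_j(\lambda)$ of $\varepsilon_\nu(\xi)=\lambda$ near $\xi^\nu$ are the \emph{channels}. They are fast or slow according to $\nu$. Put
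$$v_j=\varepsilon_\nu'(\xi_j),\qquad \kappa_j=(\operatorname{sgn}v_j)\,\xi_j,\qquad e_j(x)=|v_j|^{-1/2}e^{i\xi_jx}\phi_\nu(\xi_j).$$
Thus $\kappa_j'(\lambda)=|v_j|^{-1}$, and $\kappa_j$ is analytic at $E$ when $j$ is fast. The scattering solutions and the scattering matrix are
$$\Psi^\pm_l=e_l-R(\lambda\pm i0)Ve_l,\qquad S_{jl}=\delta_{jl}-i\langle V\Psi_l^+,e_j\rangle .$$
Proposition \ref{LAP} shows that they exist for all such $\lambda$.

\begin{definition}
Let $j,l$ be fast channels at $E$.
\begin{itemize}
\item[(i)] The \emph{focusing order} $N_{jl}(E)$ is the maximum, over $a,b\ge0$, of the order of the first nonvanishing derivative at $E$ of
$$\lambda\mapsto a\kappa_j(\lambda)+b\kappa_l(\lambda)-\lambda .$$
It depends only on $H_0$.
\item[(ii)] The vanishing order of $S_{jl}$ and the growth order of $\Psi^\pm_l$ are
$$r_{jl}(E)=\liminf_{\lambda\to E}\frac{\log|S_{jl}(\lambda)|}{\log|\lambda-E|},\qquad
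\alpha_l(E)=\max_\pm\limsup_{\lambda\to E}\frac{\log\|\Psi^\pm_l(\lambda)\|_{\ell^\infty}}{\log(1/|\lambda-E|)}.$$
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
There is $\beta_0$, depending only on $H_0$, such that for every self-adjoint $V$ satisfying \eqref{V} with $\beta>\beta_0$,
\begin{equation}\label{sigma}
\cN_H(t)\asymp|t|^{-\sigma}\quad(|t|\to\infty),\qquad
\sigma=\min\Big\{\frac1{N_0},\ \frac{1+r_{jl}(E)}{N_{jl}(E)},\ \frac{1-\alpha_l(E)}{N_{ll}(E)}\Big\}.
\end{equation}
The minimum runs over all energies $E$ and all fast channels $j,l$ at $E$. Only finitely many energies, determined by $H_0$, can give a value below $1/3$, and $\sigma$ is a positive rational number. Moreover $0\le\alpha_l(E)\le\frac12-\frac1{2p}$, and $\alpha_l(E)=0$ if $p\le2$.
\end{theorem}

The formula explains why no loss was found in the operators studied so far, and it settles further cases.

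\begin{corollary}\label{stable}
Let $\beta$ be sufficiently large.
\begin{itemize}
\item[(i)] If $H_0=\Delta^2-\gamma\Delta$ on $\Z$, with $\gamma\in\R$, then $\cN_H(t)\asymp\cN_{H_0}(t)$ for every $V$ satisfying \eqref{V}.
\item[(ii)] Let $J$ be a Jacobi operator on $\Z$ or on the half-line. Suppose that at each end its coefficients differ by $O(|x|^{-\beta})$ from those of a periodic Jacobi operator, the two ends being allowed to differ. Then $\cN_J(t)\asymp|t|^{-1/3}$.
\end{itemize}
\end{corollary}

This stability is destroyed by an arbitrarily small change of the bi-Laplacian. Put $(Du)(x)=\frac1{2i}(u(x+1)-u(x-1))$.

\begin{theorem}\label{drift}
Let $H_0=\Delta^2+\vartheta D$ on $\Z$, with $\vartheta>0$ small. Then $\cN_{H_0}(t)\asymp|t|^{-1/3}$. There is an energy $E_\vartheta$ such that, for every $V$ as in Theorem \ref{main},
$$\cN_H(t)\asymp\begin{cases}|t|^{-1/4}&\text{if the reflection coefficient at $E_\vartheta$ is nonzero},\\ |t|^{-1/3}&\text{otherwise}.\end{cases}$$
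The first case occurs for $V=c\delta_0$ and every real $c\neq0$.
\end{theorem}

We now turn to $\Z^d$. Let $H_0=h(D)$ be the operator whose symbol is a nonconstant real trigonometric polynomial $h$ on $\T^d$, and let $V$ be a finitely supported real potential. We call $H=H_0+V$ \emph{regular} if $V-VR(z)V$ is bounded for nonreal $z$ near the spectrum of $H_0$. This is the usual exclusion of embedded eigenvalues and resonances. The operator $H_0+c\delta_0$ is regular for all but at most two values of $c$ (Section \ref{upperd}).

\begin{theorem}\label{law}
Let $\epsilon>0$ and $|t|\to\infty$.
\begin{itemize}
\item[(i)] If $\cN_{H_0}(t)\lesssim|t|^{-\sigma}$ and $H$ is regular, then
$$\cN_H(t)\lesssim\begin{cases}|t|^{-\sigma},&\sigma>1,\\ |t|^{1-2\sigma+\epsilon},&1/2<\sigma\le1.\end{cases}$$
\item[(ii)] For every $\sigma\in[1/2,1)$ there are $d$ and an even $h$ such that
$$\cN_{H_0}(t)\lesssim|t|^{-\sigma},\qquad \cN_{H_0+c\delta_0}(t)\gtrsim|t|^{1-2\sigma-\epsilon}\quad\text{for every }c\ne0 .$$
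For $\sigma=1/2$ and $\sigma=3/4$ one can take $d=2$.
\item[(iii)] For $d=1$ there is an even $h$ such that $\cN_{H_0}(t)\lesssim|t|^{-1/3}$ and $\cN_{H_0+c\delta_0}(t)\gtrsim|t|^{-\epsilon}$ for every $c\ne0$. If $h$ is only required to be $C^\infty$, one can have $\cN_{H_0+c\delta_0}(t)\gtrsim1$.
\end{itemize}
\end{theorem}

\begin{remark}{\rm
(i) The case $\gamma=0$ of Corollary \ref{stable}(i) is the Schr\"odinger estimate of \cite{HY}, with a matching lower bound and without the hypothesis on embedded eigenvalues. However, \cite{HY} has explicit decay exponents for $V$, whereas we do not compute $\beta_0$. The beam equation is not treated here.

(ii) In Theorem \ref{drift} with $V=c\delta_0$, the wave operators are unbounded on $\ell^r$ for every $r>2$; see Remark \ref{wave}. This contrasts with the results of \cite{HY2} for $\vartheta=0$.

(iii) The case $\sigma>1$ of Theorem \ref{law}(i) is a standard application of Wiener's lemma, in the spirit of \cite{BG}. Part (ii) shows that its range cannot be extended to any $\sigma<1$.
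}\end{remark}

\subsection{The idea of proof}
\subsubsection{Scattering solutions}
Near each energy we reduce the resolvent to a meromorphic Fredholm family in a root of $z-E$, following Vainberg \cite{Vai} and Murata \cite{Mur}. Unlike the iterative inversion used in \cite{HY}, our argument never computes a coefficient of the resulting expansion. Its leading order is bounded by testing the scattering solutions against wave packets and using that the spectral measure is finite. This handles all thresholds and embedded eigenvalues at once.

\subsubsection{Treatment of the oscillatory integrals}
A wave arriving from $y$ in channel $l$ and leaving to $x$ in channel $j$ has the phase $|x|\kappa_j+|y|\kappa_l-t\lambda$. This has one more parameter than the free phase, so it can be more degenerate. Unitarity of $S$ removes the other products of two different channels. Van der Corput's lemma then gives the upper bound, and wave packets give the lower bound.

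\subsection{Organization of the paper}
Section \ref{secLAP} contains the analysis of the phases and the limiting absorption principle. Section \ref{secPsi} describes the scattering solutions. Theorem \ref{main} is proved in Section \ref{secmain}, Corollary \ref{stable} and Theorem \ref{drift} in Section \ref{secex}, and Theorem \ref{law} in Section \ref{seclaw}.

\section{Limiting absorption principle}\label{secLAP}
In Sections \ref{secLAP}--\ref{secmain} we fix $E$ and let $\lambda$ lie on one side of $E$, with $\mu=|\lambda-E|$ small. We write $F=O_1(\mu^\gamma)$ if $\|F\|+\mu\|\partial_\mu F\|\lesssim\mu^\gamma$. We also write $(f\otimes g)(x,y)=f(x)g(y)^*$.

\subsection{The phases}
Near $\xi^\nu$ there is a real-analytic coordinate $\eta$ in which $\varepsilon_\nu-E=\pm\eta^{p_\nu}$. Hence each $\kappa_j$ is a convergent series in $\mu^{1/p_\nu}$, and $|v_j|\asymp\mu^{1-1/p_\nu}$.

Given two channels $j,l$, possibly equal, consider the phases
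$$\Phi=a\kappa_j+b\kappa_l-t\lambda,\qquad a,b,t\in\R .$$
Modulo constants they form a space of dimension at most three. Choose a basis $\Phi_m=\mu^{\gamma_m}(1+o(1))$ with distinct exponents $\gamma_m>0$. For $\Phi=\sum c_m\Phi_m+\text{const}$, put
$$\Omega(\mu)=\sum|c_m|\mu^{\gamma_m}.$$

\begin{lemma}\label{phase}
For small $\mu$, uniformly in $a,b,t$, the following hold.
\begin{itemize}
\item[(i)] $\sum_{k=1}^3|(\mu\partial_\mu)^k\Phi|\asymp\Omega(\mu)$ and $|(\mu\partial_\mu)^4\Phi|\lesssim\Omega(\mu)$.
\item[(ii)] The focusing orders are finite. At all but finitely many energies, every channel is fast and every $N_{jl}$ is at most $3$.
\item[(iii)] If $a,b\ge0$, then $\Omega(\mu)\gtrsim|t|\mu^N$. Here $N=N_{jl}(E)$ if both channels are fast, $N=N_{ll}(E)$ if only $l$ is fast, and $N=1$ if both are slow.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $(\mu\partial_\mu)^k\Phi=\sum c_m\mu^{\gamma_m}(\gamma_m^k+o(1))$. The Vandermonde matrix $(\gamma_m^k)_{1\le k\le3}$ has full column rank.

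(ii) The function $e^{i\xi_j(\lambda)}$ is algebraic, because $\det(h(\xi_j)-\lambda)=0$. Thus every analytic continuation of $\kappa_j'$ is $O(1/\lambda)$ at infinity, and $a\kappa_j'+b\kappa_l'\equiv1$ is impossible. So $\Phi$ is not constant when $t\ne0$. Its order at $E$ is then one of the $\gamma_m$, which proves finiteness. By (i), the order is at most three at every other energy near $E$. Now use compactness of the spectrum.

(iii) Suppose that both channels are fast. On the compact set $\{a,b\ge0,\ a+b+|t|=1\}$, the sum $\sum_{k=1}^N|\Phi^{(k)}(E)|$ does not vanish. For $t>0$ this is the definition of $N_{jl}$, and for $t\le0$ we have $\Phi'(E)>0$. By homogeneity the sum is $\gtrsim|t|$. Since $\Phi^{(k)}(E)$ involves only the $c_m$ with $\gamma_m\le k$, we have $|\Phi^{(k)}(E)|\mu^k\lesssim\Omega(\mu)$, and the claim follows.

If only $l$ is fast, the leading exponent of $\kappa_j$ is less than $1$. We may then take a multiple of $\kappa_j$ as one basis element and choose the others in the span of $\kappa_l$ and $\lambda$. The previous case applies to $b\kappa_l-t\lambda$.

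If both are slow, $\kappa_j''$ and $\kappa_l''$ have the same sign, and $\mu|\kappa''|\asymp\kappa'$ for each of them. Hence $\Omega\gtrsim\mu^2|\Phi''|\gtrsim\mu(a\kappa_j'+b\kappa_l')$. Together with $\Omega\gtrsim\mu|\Phi'|$, this gives $\Omega\gtrsim|t|\mu$.
\end{proof}

We say that a function of $\mu$ \emph{has an expansion} if it is a finite sum of terms $\mu^\gamma F_\gamma$, $\gamma\in\mathbb Q$, plus a remainder $O_1(\mu^{K})$, where $K$ can be made as large as we wish by increasing $\beta$. By Lemma \ref{phase}(ii), the numbers $p$ and $N_{jl}$ are bounded uniformly in $E$. The order $K$ needed below depends only on these bounds. It determines first a weight $w=\langle x\rangle^{-s}$ with $s$ large, and then $\beta_0>s+1$.

\subsection{Free resolvent}
Let $q$ be the least common multiple of the $p_\nu$, with $q=1$ if there are no Fermi points. Write $z=E+k^q$ with $0\le\arg k\le\pi/q$. The equation $\varepsilon_\nu(\zeta)=z$ has $p_\nu$ roots near $\xi^\nu$. They are holomorphic in $k$, and
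\begin{equation}\label{roots}
\zeta=\xi^\nu+\zeta^0k^{q/p_\nu}(1+O(k)),
\end{equation}
with distinct nonzero constants $\zeta^0$.

For $\Imm z>0$ no root is real. We call a root \emph{right} or \emph{left} according as $\Imm\zeta>0$ or $\Imm\zeta<0$, and keep these names on the boundary of the sector. A channel is right exactly when $v_j>0$. For real $z$, a nonreal root satisfies $|\Imm\zeta|\asymp\mu^{1/p_\nu}$.

Let $\mathbf 1_\zeta$ be the indicator of $\{x\ge0\}$ for a right root and of $\{x<0\}$ for a left root. Shift the contour in
$$R_0(z;x)=\frac1{2\pi}\int_{-\pi}^{\pi} e^{ix\xi}(h(\xi)-z)^{-1}d\xi$$
to $\Imm\xi=\pm c$, with $c>0$ small. This gives
\begin{equation}\label{R0}
R_0(z;x)=\sum_\zeta\pm i\,\mathbf 1_\zeta(x)\,\frac{e^{i\zeta x}\phi_\nu(\zeta)\phi_\nu(\bar\zeta)^*}{\varepsilon_\nu'(\zeta)}+G(z,x),
\end{equation}
with the plus sign for right roots. The function $G$ is holomorphic near $z=E$ and is $O(e^{-c|x|})$. Writing $R_0^\pm=R_0(\lambda\pm i0)$, we also have
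$$R_0^+-R_0^-=i\sum_je_j\otimes e_j .$$

Taylor's formula in \eqref{R0} shows that $wR_0(z)w$ equals a Laurent polynomial in $k$ with Hilbert--Schmidt coefficients, plus $O_1(|k|^K)$, uniformly in the sector. The pole has order less than $q$.

The coefficients of the negative powers have finite rank. Indeed, the sums in \eqref{R0} for $x\ge0$ and for $x<0$ differ by the sum of the residues at all the roots, which is holomorphic in $z$. So each such coefficient is a single exponential polynomial in $x$ on all of $\Z$.

\subsection{Perturbed case}
Write $V=wUw$, with $U$ bounded, and put
$$M(z)=1+UwR_0(z)w,\qquad T(z)=V-VR(z)V .$$
For nonreal $z$, the resolvent identity gives
$$M^{-1}=1-UwRw,\qquad T=wM^{-1}Uw,\qquad R=R_0-R_0TR_0 .$$

\begin{proposition}\label{LAP}
For small $\mu>0$ the boundary values $T^\pm=T(\lambda\pm i0)$ exist. The operators $w^{-1}T^\pm w^{-1}$ have expansions in powers of $\mu^{1/q}$ and are $O_1(\mu^{-1})$. The operator $H$ has no singular continuous spectrum, and $1-P_{ac}(H)$ has finite rank.
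\end{proposition}

\begin{proof}
Write $M=M_K+O_1(|k|^K)$, where $M_K$ is a Laurent polynomial and $K>3q$. On the ray $z-E\in i\R_+$, self-adjointness gives $\|M^{-1}\|\lesssim|k|^{-q}$. The same bound therefore holds there for $M_K^{-1}$.

The principal part of $M_K$ has finite rank, and its constant term is the identity plus a compact operator. By the meromorphic Fredholm theorem \cite{GS}, $M_K^{-1}$ is meromorphic near $k=0$, with principal part of finite rank. The bound on the ray shows that the pole has order at most $q$. A Neumann series now shows that $M$ is invertible in the whole punctured sector, with
$$M^{-1}=M_K^{-1}+O_1(|k|^{K-2q}).$$
This gives the expansion of $T^+$, and $T^-=(T^+)^*$.

Since $wRw=wR_0wM^{-1}$, the spectrum is purely absolutely continuous in a punctured neighborhood of $E$. If $P_E$ is the eigenprojection at $E$, then $-wP_Ew$ is the coefficient of $k^{-q}$ in this product, so it has finite rank. As $E$ is arbitrary and $H$ is bounded, the proposition follows.
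\end{proof}

Thus $\Psi^\pm_l=e_l-R_0^\pm T^\pm e_l$ and $S_{jl}=\delta_{jl}-i\langle T^+e_l,e_j\rangle$. In particular $S_{jl}$ has an expansion. The identity $T^+-T^-=-T^\pm(R_0^+-R_0^-)T^\mp$ gives the usual relations of stationary scattering theory \cite{Yaf}. The matrix $S$ is unitary, and
\begin{equation}\label{scat}
\Psi^+_l=\sum_jS_{jl}\Psi^-_j,\qquad
R(\lambda+i0)-R(\lambda-i0)=i\sum_l\Psi^\pm_l\otimes\Psi^\pm_l .
\end{equation}

\section{Asymptotic expansions of the scattering solutions}\label{secPsi}
Put $e_j^{\out}=\mathbf 1_{\xi_j}e_j$ and $e_j^{\inn}=e_j-e_j^{\out}$. Define $\cL^\pm$ by
\begin{equation}\label{dec}
\Psi^+_l=e_l^{\inn}+\sum_jS_{jl}e_j^{\out}+\cL^+_l,\qquad
\Psi^-_l=e_l^{\out}+\sum_j\overline{S_{lj}}\,e_j^{\inn}+\cL^-_l .
\end{equation}
By \eqref{scat} and unitarity, $\cL_j^-=\sum_l\overline{S_{jl}}\,\cL_l^+$.

\begin{proposition}\label{Psi}
Let $\Psi=\Psi_l^\pm$, where $l$ is any channel. There is a rational number $\alpha\in[0,\frac12-\frac1{2p}]$ such that $\|\Psi\|_{\ell^\infty}\asymp\mu^{-\alpha}$ and the following hold.
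\begin{itemize}
\item[(i)] We have $\cL_l^\pm=O_1(\mu^{-\alpha})$ in $\ell^\infty$. The amplitudes $|v_j|^{-1/2}S_{jl}$ (for $\Psi^+_l$) or $|v_j|^{-1/2}S_{lj}$ (for $\Psi_l^-$) are $O_1(\mu^{-\alpha})$.
\item[(ii)] There are $\delta>0$ and, for small $\rho$, functions $g_\rho$ with $\|g_\rho\|_{\ell^1}\lesssim1$ such that
$$|\rho^{\alpha}\langle\Psi,g_\rho\rangle-1|\le\tfrac14\qquad\text{for }|\mu/\rho-1|\le\delta .$$
\item[(iii)] If $l$ is fast and $p\le2$, then $\alpha=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We treat $\Psi^+_l$. The proof for $\Psi_l^-$ is the same with $R_0^-$.

\emph{Step 1: decomposition into modes.} We claim that
\begin{equation}\label{modes}
\Psi(x)=\sum c_\zeta(\mu)\,e^{i\zeta x}\phi_\nu(\zeta)\,\mathbf 1_{\pm}(x)+\cR(x,\mu).
\end{equation}
Here $\mathbf 1_\pm$ are the indicators of the two half-lines. On each half-line the sum is over distinct roots at each Fermi point, and every exponential has modulus at most one. The scalars $c_\zeta$ have expansions. The function $\cR$ has an expansion with coefficients in $\ell^1$ and remainder in $\ell^\infty$. The terms with real roots are the plane waves in \eqref{dec}.

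Let $f=T^+e_l$, so that $w^{-1}f$ has an expansion in $\ell^2$. Then
$$\cL_l^+=-Lf,\qquad L=R_0^+-i\sum_je_j^{\out}\otimes e_j .$$
By \eqref{R0}, the real roots contribute to $L(x,y)$ only when $|x|\le|y|$. For a nonreal root, $|\mu\partial_\mu\zeta|\lesssim|\Imm\zeta|$, so $\mathbf 1_\zeta e^{i\zeta x}=O_1(1)$ in $\ell^\infty$. Therefore
\begin{equation}\label{L}
|L(x,y)|+\mu|\partial_\mu L(x,y)|\lesssim\mu^{-1}\langle y\rangle .
\end{equation}

Fix a large integer $J$. By Hermite interpolation we can write $f=f_0+g$, linearly in $f$, where $f_0$ is supported in a fixed finite set and $\hat g$ vanishes to order $Jp$ at every $\xi^\nu$.

By \eqref{R0}, $Lf_0$ is a sum of terms of the form \eqref{modes} with nonreal roots, plus an exponentially decaying function that has an expansion.

The matrix $(h(\xi)-E)^{-1}$ has poles of order at most $p$. Hence, for $s$ large, the functions $g_m=(H_0-E)^{-m}g$, $m\le J$, have expansions in $\langle x\rangle^{-1}\ell^1$. The identity $L(H_0-E)u=u+(\lambda-E)Lu$ gives
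$$Lg=\sum_{m=1}^J(\lambda-E)^{m-1}g_m+(\lambda-E)^JLg_J .$$
By \eqref{L}, the last term is $O_1(\mu^{J-3})$ in $\ell^\infty$. This proves \eqref{modes}.

Let $-\alpha$ be the least exponent that occurs in the expansions of the $c_\zeta$ and of $\cR$. The incoming wave has the coefficient $|v_l|^{-1/2}$, so $\alpha\ge0$. Statement (i) and the bound $\|\Psi\|_{\ell^\infty}\lesssim\mu^{-\alpha}$ follow.

\emph{Step 2: some $c_\zeta$ has exact order $\mu^{-\alpha}$.} Otherwise $\mu^\alpha\Psi$ converges, boundedly and pointwise, to a nonzero $\psi\in\ell^1$. Since $H\Psi=\lambda\Psi$, we get $H\psi=E\psi$. Hence
$$(\lambda-E)\langle\Psi,\psi\rangle=\langle H\Psi,\psi\rangle-\langle\Psi,H\psi\rangle=0 .$$
Multiplying $\langle\Psi,\psi\rangle=0$ by $\mu^\alpha$ and letting $\mu\to0$ gives $\|\psi\|_{\ell^2}=0$, a contradiction.

\emph{Step 3: the test functions.} Let $\nu$ be the Fermi point of such a coefficient. With $\eta=\rho^{1/p_\nu}$, set
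$$g_\rho(x)=\eta\,\chi(\eta x)\,e^{i\xi^\nu x}\phi_\nu(\xi^\nu),$$
where $\chi\in C_c^\infty$ is supported in the open half-line that carries this mode.

Let $\mu=\rho u$ with $u\in[1/2,2]$. The following terms of \eqref{modes} contribute $o(1)$ to $\rho^\alpha\langle\Psi,g_\rho\rangle$ as $\rho\to0$:
\begin{itemize}
\item the modes with $\xi^{\nu'}\ne\xi^\nu$, by summation by parts;
\item the modes of other bands at $\xi^\nu$, by orthogonality of the eigenvectors;
\item the term $\cR$, because $\|g_\rho\|_{\ell^\infty}\to0$ and its coefficients lie in $\ell^1$.
\end{itemize}
By \eqref{roots}, the remaining modes converge, uniformly in $u$, to
$$u^{-\alpha}\sum_\zeta c^0_\zeta\int\exp\big(i\zeta^1u^{1/p_\nu}y\big)\overline{\chi(y)}\,dy .$$
The numbers $\zeta^1$ are distinct, and the constants $c_\zeta^0=\lim\mu^\alpha c_\zeta$ are not all zero. Distinct exponentials are linearly independent, so $\chi$ can be chosen to make this limit equal to $1$ at $u=1$. This proves (ii), and with it $\|\Psi\|_{\ell^\infty}\gtrsim\mu^{-\alpha}$.

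\emph{Step 4: the bound on $\alpha$.} By (ii), \eqref{scat} and the spectral theorem,
$$\rho^{1-2\alpha}\lesssim\int_{|\mu/\rho-1|\le\delta}|\langle\Psi,g_\rho\rangle|^2d\mu\le2\pi\|g_\rho\|_{\ell^2}^2\lesssim\rho^{1/p_\nu}.$$
Thus $1-2\alpha\ge1/p_\nu\ge1/p$.

Finally, if $l$ is fast and $p\le2$, all exponents in \eqref{modes} lie in $\frac12\Z$. Since $0\le\alpha\le1/4$, this gives (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}
The assertions about $\alpha_l$ are contained in Proposition \ref{Psi}, and the finiteness of the set of relevant energies in Lemma \ref{phase}(ii). Whenever $r_{jl}<N_{jl}$, the number $r_{jl}$ is the leading exponent of $S_{jl}$ on one side of $E$. Hence $\sigma$ is a positive rational. It remains to prove \eqref{sigma}.

\subsection{An oscillatory integral}
\begin{lemma}\label{osc}
Let $\Phi$ be as in Lemma \ref{phase}, and suppose that $\Omega(\mu)\gtrsim|t|\mu^N$. Let $F=O_1(\mu^{\theta-1})$, with $\theta>0$, be supported in a small interval $[0,\mu_0]$. Then, uniformly in $a,b$,
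$$\Big|\int e^{i\Phi}F\,d\mu\Big|\lesssim|t|^{-\min(\theta/N,\,1/3)},\qquad|t|\ge2 .$$
\end{lemma}

\begin{proof}
On a dyadic interval $\rho\le\mu\le2\rho$, use the variable $\log\mu$. The amplitude has supremum and variation $O(\rho^\theta)$. By Lemma \ref{phase}(i), the interval splits into boundedly many pieces, on each of which one of the first three derivatives of $\Phi$ is $\gtrsim\Omega(\rho)$. Van der Corput's lemma \cite[Ch.~VIII]{Ste}, or one integration by parts for the first derivative, gives the bound
$$\rho^\theta\min\{1,(|t|\rho^N)^{-1/3}\}\le|t|^{-\min(\theta/N,\,1/3)} .$$

For all but boundedly many dyadic $\rho$, one term of $\Omega(\rho)$ exceeds a large multiple of the others. There $|\mu\Phi'|\gtrsim\Omega(\rho)$, and the bound improves to $\rho^\theta\min\{1,(|t|\rho^N)^{-1}\}$. The sum of these terms is $O(|t|^{-\theta/N})$ if $\theta<N$, and $O(|t|^{-1}\log|t|)$ otherwise.
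\end{proof}

\subsection{The upper bound}
By compactness and a partition of unity, it suffices to consider one side of one energy $E$. By \eqref{scat}, we must bound
$$\int e^{-it\lambda}\chi(\lambda)\sum_l(\Psi_l^+\otimes\Psi_l^+)(x,y)\,d\lambda$$
uniformly in $x,y$. Inserting \eqref{dec} and using $SS^*=1$, we find
$$\sum_l\Psi_l^+\otimes\Psi_l^+=\sum_l\big(e_l^{\inn}\otimes e_l^{\inn}+e_l^{\out}\otimes e_l^{\out}+\cL_l^+\otimes\cL_l^+\big)+B+B^*,$$
where
$$B=\sum_{j,l}S_{jl}\,e_j^{\out}\otimes e_l^{\inn}+\sum_l\cL_l^+\otimes e_l^{\inn}+\sum_je_j^{\out}\otimes\cL_j^- .$$

The factors $e_j^{\out}(x)$ and $e_l^{\inn}(y)^*$ oscillate like $e^{i\kappa_j|x|}$ and $e^{i\kappa_l|y|}$. So every term, after complex conjugation if necessary, has a phase $a\kappa_j+b\kappa_l\mp t\lambda$ with $a,b\ge0$. By Lemma \ref{phase}(iii) and Proposition \ref{Psi}(i), Lemma \ref{osc} applies with the following parameters. The terms of $B^*$ are treated like those of $B$.
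$$\begin{array}{l|c|c}
\text{term}&\theta&N\\\hline
e_l^{\inn}\otimes e_l^{\inn},\ \ e_l^{\out}\otimes e_l^{\out};\quad l\text{ fast}&1&N_{ll}\\
S_{jl}e_j^{\out}\otimes e_l^{\inn};\quad j,l\text{ fast}&1+\min(r_{jl},N_{jl})&N_{jl}\\
\cL_l^+\otimes e_l^{\inn},\ \ S_{jl}e_j^{\out}\otimes e_l^{\inn};\quad l\text{ fast},\ j\text{ slow}&1-\alpha_l&N_{ll}\\
e_j^{\out}\otimes\cL_j^-,\ \ S_{jl}e_j^{\out}\otimes e_l^{\inn};\quad j\text{ fast},\ l\text{ slow}&1-\alpha_j&N_{jj}\\
\text{all other terms}&1/p&1
\end{array}$$
In the last row there is no fast plane wave, and each of the two factors has an amplitude $O_1(\mu^{\frac1{2p}-\frac12})$. Since $N_{ll}\le N_0$, $p\le N_0$ and $N_0\ge3$, every term is $O(|t|^{-\sigma})$.

\subsection{The lower bound}\label{lower}
Taking adjoints shows that $\cN_H(-t)=\cN_H(t)$, so let $t$ be large and positive. We treat the three entries of \eqref{sigma} in turn.

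\subsubsection{The free exponent}
The translates of $H$ converge strongly to $H_0$ as the shift tends to infinity, and $1-P_{ac}(H)$ has finite rank. Hence $\cN_H(t)\ge\cN_{H_0}(t)$.

Let a band $\varepsilon$ attain the order $N_0$ at $\xi_0$. Take $\hat u(\xi)=\varphi((\xi-\xi_0)/\rho)\phi(\xi)$, where $\varphi\ge0$ is a bump function and $\rho$ is a small multiple of $t^{-1/N_0}$. Then $\|u\|_{\ell^1}\lesssim1$. At the integer nearest to $t\varepsilon'(\xi_0)$, the phase of the integral for $e^{-itH_0}u$ is almost constant. Thus $\cN_{H_0}(t)\gtrsim t^{-1/N_0}$.

\subsubsection{Wave packets}
Let $j,l$ be fast channels. Let $\varphi\ge0$ be a nonzero bump function supported in $[1-\delta,1+\delta]$. For integers $a,b\asymp t$ and for $t^{-1/2}\lesssim\rho\ll1$, put
$$u_-=\int e^{ib\kappa_l}\varphi(\mu/\rho)\,e_l\,d\mu,\qquad u_+=\int e^{-ia\kappa_j}\varphi(\mu/\rho)\,e_j\,d\mu .$$
These are translates of wave packets of height $\rho$ and width $1/\rho$, so $\|u_\pm\|_{\ell^1}\lesssim1$.

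Let $W_\pm$ be the strong limits of $e^{i\tau H}e^{-i\tau H_0}$ as $\tau\to\pm\infty$. By the stationary representation of the wave operators \cite{Yaf}, $W_-u_-$ and $W_+u_+$ are obtained by replacing $e_l$ with $\Psi_l^+$ and $e_j$ with $\Psi_j^-$.

For $\pm\tau\ge0$ and $|x|\le c(t+|\tau|)$, the phase of $e^{-i\tau H_0}u_\pm(x)$ has derivative of size $t+|\tau|$. Repeated integration by parts bounds this function by $\rho\,(\rho(t+|\tau|))^{-K}$ for every $K$. For the remaining $x$ we use the decay of $V$. Cook's formula gives
\begin{equation}\label{cook}
\|W_\pm u_\pm-u_\pm\|_{\ell^2}\le\int_{\pm\tau>0}\|Ve^{-i\tau H_0}u_\pm\|_{\ell^2}\,d\tau\lesssim t^{-1}.
\end{equation}

\subsubsection{The focusing exponent}
Let $N=N_{jl}(E)$ and $r=r_{jl}(E)$. We may assume $(1+r)/N<1/N_0$. Then $N>N_{jj},N_{ll}$, so the order $N$ is attained at a pair $a_0,b_0>0$. On a suitable side of $E$ we have $S_{jl}=\mu^r(c+o(1))$ with $c\ne0$.

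Let $a,b$ be the integers nearest to $a_0t$ and $b_0t$, and let $\rho$ be a small multiple of $t^{-1/N}$. By \eqref{scat},
$$\langle e^{-itH}W_-u_-,W_+u_+\rangle=2\pi\int e^{i(a\kappa_j+b\kappa_l-t\lambda)}S_{jl}\,\varphi(\mu/\rho)^2\,d\mu .$$
The phase varies by $O(t\rho^N+\rho)$, which is small. So the modulus is $\gtrsim\rho^{1+r}$. The range of $W_-$ is absolutely continuous, and \eqref{cook} now gives $\cN_H(t)\gtrsim t^{-(1+r)/N}$.

\subsubsection{The growth exponent}
Let $N=N_{ll}(E)$, and suppose that $\alpha_l(E)$ is attained by $\Psi_l^+$ on our side of $E$. For $\Psi^-_l$, use the outgoing packet and negative times instead.

Let $b$ be the integer nearest to $t/\kappa_l'(E)$, and let $\rho$ be a small multiple of $t^{-1/N}$. With $g_\rho$ from Proposition \ref{Psi}(ii),
$$\langle e^{-itH}W_-u_-,g_\rho\rangle=\int e^{i(b\kappa_l-t\lambda)}\varphi(\mu/\rho)\langle\Psi_l^+,g_\rho\rangle\,d\mu .$$
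Again the phase is almost constant, so the modulus is $\gtrsim\rho^{1-\alpha_l}$. By \eqref{cook}, $\cN_H(t)\gtrsim t^{-(1-\alpha_l)/N}$. This completes the proof of Theorem \ref{main}. \qed

\section{Proofs of Corollary \ref{stable} and Theorem \ref{drift}}\label{secex}
For a scalar symbol, differentiation of $h(\xi_j(\lambda))=\lambda$ gives
\begin{equation}\label{kappa}
\kappa_j''=-\frac{h''}{|h'|^3},\qquad\kappa_j'''=\frac{3(h'')^2-h'h'''}{|h'|^5}.
\end{equation}
We also note that $N_{jl}(E)\le3$ whenever $\kappa_j'''(E)>0$ and $\kappa_l'''(E)>0$. We write $\omega(\xi)=2-2\cos\xi$.

\begin{proof}[Proof of Corollary \ref{stable}]
(i) Here $h=\omega^2+\gamma\omega$. If $\gamma\notin(-8,0)$, then $h$ is monotone on $[0,\pi]$. The two channels have the same function $\kappa$, so $N_{jl}\le N_0$. The only slow Fermi points lie at the spectral edges, where there is no fast channel. Thus $\sigma=1/N_0$.

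If $-8<\gamma<0$, then $h'=2\sin\xi\,(2\omega+\gamma)$ has four simple real zeros $\xi^1,\dots,\xi^4$. So $p\le2$ at every energy, and $h'$ is a constant multiple of $\prod_\nu\sin\frac{\xi-\xi^\nu}2$. Hence $\log|h'|$ is strictly concave between the zeros. This is Laguerre's inequality $h'h'''<(h'')^2$. By \eqref{kappa}, all $\kappa_j'''$ are positive, and $\sigma=1/3$.

(ii) For a periodic Jacobi operator with discriminant $\mathcal D$, the channels solve $2\cos\xi=\mathcal D(\lambda)$. The edges of open gaps have $p_\nu=2$, and all other Fermi points are fast.

Since $\mathcal D(z)\notin[-2,2]$ for $\Imm z>0$, each fast $\kappa_j$ extends to a Herglotz function that is real near $E$. Its Nevanlinna representation gives
$$\kappa_j'''(E)=6\int(\tau-E)^{-4}dm(\tau)>0,$$
where $m$ is a nonzero positive measure. This use of the Marchenko--Ostrovski function follows \cite{DFY}.

Let $H_0$ be the direct sum of the two limiting periodic operators, written with a common period. Cut both lines at the origin, join the left half of the first to the right half of the second, and add the decaying part of $J$. The result is an operator $H_0+V$ that has $J$ as a direct summand. The half-line case is the same without the joining.

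Here $p\le2$ and all $N_{jl}\le3$. So Theorem \ref{main} gives $\cN_J(t)\lesssim|t|^{-1/3}$. The lower bound follows by translation, as in Section \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}]
The symbol is $h=\omega^2+\vartheta\sin\xi$, and
$$h''=8\cos\xi-8\cos2\xi-\vartheta\sin\xi .$$
For small $\vartheta$, this has four simple zeros: $0$, a point $\xi^*\approx\vartheta/12$, and two points near $\pm2\pi/3$. Hence $N_0=3$.

The only critical points of $h$ are a nondegenerate minimum near $-(\vartheta/4)^{1/3}$ and a nondegenerate maximum near $\pi$. Each interior energy therefore has two channels $\xi_\pm$, with $\pm v_\pm>0$, and all $\alpha_l$ vanish.

We locate the energies where $N_{+-}\ge4$. There $a\kappa_+''+b\kappa_-''$ has a double zero for some $a,b>0$, which forces $\kappa_+''\kappa_-''\le0$. By \eqref{kappa}, this sign condition holds only near $\lambda=9$ and on $[0,h(\xi^*)]$. Near $\lambda=9$, both $\kappa_\pm'''$ are positive, as they are for $\vartheta=0$. So $N_{+-}\le3$ there.

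Now put $\lambda=\vartheta^2\tau$ with $0\le\tau\le1/10$. Then $\xi_+=\vartheta(\tau+O(\vartheta^2))$, and
$$h'(\xi_+)=\vartheta(1+O(\vartheta^2)),\qquad h''(\xi_+)=\vartheta^2(12\tau^2-\tau+O(\vartheta^2)).$$
On the other hand, $\vartheta^{-1/3}\xi_-$ is an analytic function of $\vartheta^{-4/3}\lambda=\vartheta^{2/3}\tau$, uniformly in $\vartheta$, and it tends to the simple root $-1$ of $y^4+y=0$. Consequently
$$\frac{\kappa_+''}{\kappa_-''}=C_\vartheta\,\big(12\tau^2-\tau+o(1)\big)\quad\text{in }C^2([0,1/10]),\qquad C_\vartheta>0 .$$
This ratio has exactly one critical point $E_\vartheta\approx\vartheta^2/24$. It is nondegenerate, and the ratio is negative there. Choose $a,b>0$ with $a\kappa_+''+b\kappa_-''=0$ and $a\kappa_+'+b\kappa_-'=1$ at $E_\vartheta$. We conclude that $N_{+-}(E_\vartheta)=4$, and that $N_{+-}\le3$ at all other energies.

At $E_\vartheta$ we have $q=1$, so $r_{+-}$ is either $0$ or at least $1$. Also $|S_{+-}|=|S_{-+}|$ by unitarity. Theorem \ref{main} now gives the two cases.

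For $V=c\delta_0$,
$$S_{-+}=\frac{-i\,|v_+v_-|^{-1/2}\,c}{1+cR_0(\lambda+i0;0)} .$$
At an interior energy, $R_0(\lambda+i0;0)$ is finite and has positive imaginary part. So $S_{-+}\ne0$.
\end{proof}

\begin{remark}\label{wave}{\rm
Let $r>2$. The packets $u_\pm$ have $\ell^{r'}$ norm $O(\rho^{1/r})$. In the first case of Theorem \ref{drift}, Section \ref{lower} therefore gives
$$\|e^{-itH}P_{ac}(H)\|_{\ell^{r'}\to\ell^r}\gtrsim|t|^{-(1-2/r)/4}.$$
If $W_\pm$ were bounded on $\ell^r$, the identity $e^{-itH}P_{ac}(H)=W_\pm e^{-itH_0}W_\pm^*$ and interpolation would bound this norm by $|t|^{-(1-2/r)/3}$. Hence $W_\pm$ is unbounded on $\ell^r$.
}\end{remark}

\section{Proof of Theorem \ref{law}}\label{seclaw}

\subsection{The upper bound}\label{upperd}
Let $K(t,x)$ be the kernel of $e^{-itH_0}$, and let $G(z)$ be the restriction of $R_0(z)$ to the support of $V$. Then
$$T=(1+VG)^{-1}V,\qquad(1+VG)^{-1}=1-TG .$$

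We use the following consequence of resolution of singularities; see \cite{Jea} and \cite[Ch.~6 and 7]{AGV}. For fixed $x$, as $t\to+\infty$, $K(t,x)$ has a full asymptotic expansion in terms $e^{-itE}t^{-\gamma}(\log t)^k$. Here $E$ runs over the finitely many critical values of $h$, the exponent $\gamma$ runs over finitely many arithmetic progressions of positive rationals, and $0\le k<d$.

Now $R_0(z;x)=i\int_0^\infty e^{itz}K(t,x)\,dt$ for $\Imm z>0$. It follows that $G$ is smooth up to the real axis away from the critical values. At a critical value $E$, $G(E+\zeta)$ has a termwise differentiable asymptotic expansion in terms $\zeta^\gamma(\log\zeta)^k$, $\gamma>-1$, as $\zeta\to0$ with $\Imm\zeta\ge0$.

In particular, $R_0(z;0)$ has a limit in $\C\cup\{\infty\}$ at every real point. In the interior of the spectrum, a finite limit has positive imaginary part. Indeed, the density of states is locally bounded below there, because $h$ is Lipschitz and crosses the nearby levels along an open family of parallel segments. So $1+cR_0(z;0)$ can tend to zero on the spectrum only at its two edges. This proves that $H_0+c\delta_0$ is regular for all but at most two values of $c$.

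\begin{proof}[Proof of Theorem \ref{law}(i)]
Since $H$ is regular, its spectrum is purely absolutely continuous near that of $H_0$. Thus $P_{ac}(H)=\chi(H)$ for a cutoff $\chi$ equal to $1$ on the spectrum of $H_0$ and supported close to it.

As $\sigma>1/2$, the functions $R_0(\lambda\pm i0;x)$ belong to $L^2(d\lambda)$. Their Fourier transforms in $\lambda$ are $O(\langle\tau\rangle^{-\sigma})$, uniformly in $x$. Insert $R=R_0-R_0TR_0$ into Stone's formula. This gives
\begin{equation}\label{conv}
\cN_H(t)\lesssim\langle t\rangle^{-\sigma}+\sum_\pm\Big(\langle\cdot\rangle^{-\sigma}*\big|\widehat{\chi T^\pm}\big|*\langle\cdot\rangle^{-\sigma}\Big)(t).
\end{equation}
(To justify the convolution formula, first mollify $\chi T^\pm$.) Since $T^-=(T^+)^*$, it remains to estimate $\widehat{\chi T^+}$.

\emph{The case $1/2<\sigma\le1$.} Near a critical value $E$, each entry of $T$ is a quotient $P/Q$ of functions with expansions as above, where $Q=\det(1+VG)$. Since $1/Q=\det(1-TG)$ grows at most like a power of $1/|\zeta|$, the expansion of $Q$ has a nonzero leading term. Hence $|\zeta Q'|\lesssim|Q|$.

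Similarly, either $|\zeta P'|\lesssim|P|$, or $P$ and $P'$ vanish to infinite order. As $T$ is bounded, we obtain $|\partial_\lambda T^+|\lesssim|\lambda-E|^{-1}$. Split the Fourier integral at $|\lambda-E|=1/|\tau|$ and integrate by parts. This gives
$$\big|\widehat{\chi T^+}(\tau)\big|\lesssim\langle\tau\rangle^{-1}\log(2+|\tau|).$$
Since $\langle\cdot\rangle^{-\sigma}*\langle\cdot\rangle^{-\sigma}\lesssim\langle\cdot\rangle^{1-2\sigma}\log(2+|\cdot|)$, \eqref{conv} yields the claim.

\emph{The case $\sigma>1$.} Put $\|f\|_W=\int|\hat f|$ and $\|f\|_\sigma=\sup\langle\tau\rangle^\sigma|\hat f(\tau)|$. For $E\in\operatorname{supp}\chi$, the matrix $1+VG(E+i0)$ is invertible. With a bump function $\varphi$ equal to $1$ near $0$, let
$$B(\lambda)=\varphi\Big(\frac{\lambda-E}\eta\Big)\big(1+VG(E+i0)\big)^{-1}V\big(G(\lambda+i0)-G(E+i0)\big).$$
Then $\|B\|_\sigma<\infty$. As in Wiener's lemma, $\|B\|_W\to0$ as $\eta\to0$.

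In an $m$-fold convolution, one of the $m$ variables has modulus at least $|\tau|/m$. Therefore
$$\|B^m\|_\sigma\le m^{\sigma+1}\|B\|_\sigma\|B\|_W^{m-1}.$$
The Neumann series and a partition of unity give $\|\chi T^+\|_\sigma<\infty$. Now apply \eqref{conv}.
\end{proof}

\subsection{Construction of the symbols}
Let $F_1$ and $F_2$ be the inverse functions, near $\lambda=0$, of
$$\lambda\mapsto1+\lambda+\lambda^2\qquad\text{and}\qquad\lambda\mapsto2+\lambda-\lambda^2 .$$
Both have nonzero first and second derivatives, and their dispersions cancel exactly. We may assume $\epsilon<1/2$.

\emph{Dimension one.} Choose a smooth even function $h_*$ on $\T$ that equals $F_1$ near $1$ and $F_2$ near $2$. We also require nondegenerate critical points with nonzero values at $0$ and $\pi$.

By Thom's transversality theorem \cite{GG}, a perturbation supported away from these points makes $0$ a regular value and makes all zeros of $h_*''$ simple. Van der Corput's lemma then gives the free decay $|t|^{-1/3}$.

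\emph{Dimension two.} Fix $n\ge4$. Choose a smooth even $h_*$ on $\T^2$ with
$$h_*=F_k(\xi_1)+(\xi_2-1)^n\quad\text{near }P_k=(k,1),\qquad k=1,2 .$$
We also require nondegenerate critical points with nonzero values at the four points of $\{0,\pi\}^2$.

Call a point $\xi$ \emph{good} if the phase $\xi'\mapsto h_*(\xi')-\nabla h_*(\xi)\cdot\xi'$ has at $\xi$ a singularity of type $A_k$ with $k\le n-1$. This means that the Hessian has rank at least one and that, after one nondegenerate variable is eliminated, the remaining phase has a nonzero derivative of order at most $n$.

All points near the prescribed ones are good. The jets that are not of type $A_1$, $A_2$ or $A_3$ form a set of codimension three \cite{Dui}. The map $\xi\mapsto-\xi$ acts freely away from $\{0,\pi\}^2$. So transversality provides an even perturbation, supported away from the prescribed points, after which every point is good and $0$ is a regular value.

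Stationary phase in the nondegenerate variable, van der Corput's lemma in the other, and compactness give the free decay $|t|^{-1/2-1/n}$.

\emph{Passage to finite range.} The properties just obtained are open in the $C^\infty$ topology. Even trigonometric polynomials are dense among even smooth functions, and they remain dense when finitely many continuous linear conditions are imposed. We can thus replace $h_*$ by an even trigonometric polynomial with the same properties and the same Taylor polynomials of degree $K>\max(n,1/\epsilon)$ at the two distinguished points. In dimension one, $K>1/\epsilon$ suffices.

\emph{Higher dimensions.} Put
$$h(\xi)=h_*(\xi_1,\xi_2)+\sum_{j=3}^d\omega(\xi_j)^m,\qquad m\ge2,\quad 4^m>\max|h_*| .$$
Then $0$ is still a regular value. Each added variable contributes a factor $|t|^{-1/2m}$ to the free kernel, by van der Corput's lemma. So the free decay exponent is at least
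\begin{equation}\label{sigmaex}
\sigma_*=\frac12+\frac1n+\frac{d-2}{2m}.
\end{equation}

\subsection{The lower bound}
Let $H=H_0+c\delta_0$ with $c\ne0$. Since $0$ is a regular value of $h$, the function
$$T(\lambda)=\frac c{1+cR_0(\lambda+i0;0)}$$
is continuous and nonzero near $\lambda=0$. For $f,g$ with smooth Fourier transforms supported near this energy, the scattering operator $S=W_+^*W_-$ satisfies \cite{Yaf}
\begin{equation}\label{S}
\langle(S-1)f,g\rangle=-2\pi i\int T(\lambda)\,\Gamma f(\lambda)\,\overline{\Gamma g(\lambda)}\,d\lambda,\qquad
\Gamma f(\lambda)=\int_{h=\lambda}\frac{\hat f\,dS}{(2\pi)^d|\nabla h|}.
\end{equation}

Let $t$ be large, let $a$ be the integer nearest to $t/2$, and let $\delta$ be small. Put
$$\rho_1=\delta t^{-\epsilon},\qquad\rho_2=\delta t^{-1/n},\qquad\rho_j=\delta t^{-1/2m}\quad(j\ge3).$$
Let $\varphi\ge0$ be a bump function equal to $1$ near $0$, and define
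$$\hat u_-=e^{ia\xi_1}\varphi\Big(\frac{\xi_1-1}{\rho_1}\Big)\Xi,\qquad
\hat u_+=e^{-ia\xi_1}\varphi\Big(\frac{\xi_1-2}{\rho_1}\Big)\Xi,$$
where
$$\Xi=\varphi\Big(\frac{\xi_2-1}{\rho_2}\Big)\prod_{j\ge3}\varphi\Big(\frac{\xi_j}{\rho_j}\Big).$$
In dimension one, $\Xi=1$. We have $\|u_\pm\|_{\ell^1}\lesssim1$.

On both supports, $\partial_1h$ is close to $1$. Integration by parts in $\xi_1$ and Cook's formula, as in \eqref{cook}, show that $\|W_\pm u_\pm-u_\pm\|_{\ell^2}$ is smaller than any power of $1/t$. The two supports are disjoint. Hence, up to such errors,
$$\langle e^{-itH}P_{ac}(H)u_-,u_+\rangle=-2\pi i\int e^{-it\lambda}T(\lambda)\,\Gamma u_-(\lambda)\,\overline{\Gamma u_+(\lambda)}\,d\lambda .$$

By the choice of the $\rho_j$ and of $K$, on the level set $h=\lambda$ we have
\begin{align*}
\xi_1&=1+\lambda+\lambda^2+O(\delta/t)\quad\text{on }\operatorname{supp}\hat u_-,\\
\xi_1&=2+\lambda-\lambda^2+O(\delta/t)\quad\text{on }\operatorname{supp}\hat u_+ .
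\end{align*}
The total phase is therefore
$$3a+(2a-t)\lambda+O(\delta)=3a+O(\delta).$$
The factor $T$ is almost constant, and all remaining factors are nonnegative. We conclude that
\begin{equation}\label{final}
\cN_H(t)\gtrsim\rho_1\prod_{j\ge2}\rho_j^2 .
\end{equation}

For $d=1$, \eqref{final} gives $\cN_H(t)\gtrsim t^{-\epsilon}$. For the smooth symbol $h_*$ before its approximation by a polynomial, there is no Taylor remainder. We may then take $\rho_1=\delta$, which gives $\cN_H(t)\gtrsim1$. This proves Theorem \ref{law}(iii).

For $d\ge2$, \eqref{final} and \eqref{sigmaex} give
$$\cN_H(t)\gtrsim t^{-\epsilon-\frac2n-\frac{d-2}m}=t^{1-2\sigma_*-\epsilon}.$$
Given $\sigma\in[1/2,1)$, choose $n$ with $1/n<\epsilon$, then construct $h_*$, and then choose $m$ large and $d$ so that $\sigma\le\sigma_*\le\sigma+\epsilon$. For $\sigma=1/2$ we take $d=2$. For $\sigma=3/4$ we take $d=2$ and $n=4$. After renaming $\epsilon$, this proves Theorem \ref{law}(ii). \qed

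\end{document}
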